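\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\begin{document}

\title[Straightening and the Bethe Ansatz for open $q$-bosons]
{An elementary proof of the completeness of the Bethe Ansatz for an open $q$-boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Diejen, Emsiz and Zurri\'an used a double affine Hecke algebra to prove that hyperoctahedral Hall-Littlewood polynomials, evaluated at the Bethe roots, form a joint eigenbasis for the quantum integrals of an open $q$-boson chain with four boundary parameters. We deduce their theorem from a single straightening rule and the linear independence of plane waves. The argument also applies when parameters vanish. An appendix shows that the eigenbasis is orthogonal.
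\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The $q$-boson model \cite{BIK} is a lattice counterpart of the Lieb-Liniger Bose gas \cite{LL}. On a periodic lattice its Bethe wave functions are Hall-Littlewood polynomials \cite{Ts,D06,Ko}, and on the open lattice $\{0,1,\ldots,m\}$ their place is taken by Macdonald's hyperoctahedral Hall-Littlewood polynomials \cite{DE17}. For the open chain with two coupling parameters at each end, the completeness of the Bethe Ansatz is due to van Diejen, Emsiz and Zurri\'an \cite[Thms.~3.1 and 9.5]{DEZ}.

Their proof builds representations of the double affine Hecke algebra of type $C^\vee C$ at critical level, intertwines them by a propagation operator, and recovers the Hamiltonian from the center of the algebra by means of Poincar\'e series. The Bethe functions are then independent because the higher quantum integrals separate them. We know of no other proof for the full parameter family. The Hecke-algebraic method was applied to other root systems in \cite{DEZ21}, and the analysis of the equivalent Toda chain in \cite{D23} imports the completeness from \cite{DEZ}. In special cases completeness follows from orthogonality relations (see Remark \ref{orth:rem}). For the periodic chain such relations, including Gaudin's norm formula, were recently derived by Poisson summation \cite{D26}.

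Our aim is to give a direct proof. We consider the functions on $\mathbb{Z}^n$ that obey a certain straightening rule across the walls of the configuration space, and make three observations.
\begin{itemize}
\item[(i)] Such a function is determined by its values on the configuration space, since the rule moves points closer to the interior of that space.
\item[(ii)] On such a function the Hamiltonian acts as the free Laplacian.
\item[(iii)] The Bethe wave functions obey the rule, by a geometric series.
\end{itemize}
On $\mathbb{Z}^n$ the Bethe wave functions are independent, because no two of them share a plane wave. By (i) they remain independent on the configuration space, and this is the completeness. No Hecke algebra, braid relation, Bruhat order or Poincar\'e series is needed. The higher quantum integrals come out as a consequence.

The ingredients have a history. Trading an interaction for boundary conditions on a free equation, as in (ii), is the principle of the coordinate Bethe Ansatz \cite{LL,Ga}; see \cite{D06,BCPS} for $q$-bosons. Straightening rules for Hall-Littlewood polynomials are classical \cite[Ch.~III.2]{M95}. Korff used affine ones for the periodic chain to reduce arbitrary Hall-Littlewood polynomials to those labeled by an alcove \cite[Sec.~7]{Ko}, which is the closest precedent for (i). Hyperoctahedral versions with fewer boundary parameters serve to construct cubature rules in \cite[Sec.~4]{DE21}. Our rule is the fixed-point equation for the normalized integral-reflection operators of \cite{DEZ}, and its verification at the affine wall parallels the derivation of the Bethe equations there. The Bethe roots are handled by the convexity method of Yang and Yang \cite{YY}, as in \cite[Rem.~3.5]{DEZ}. What we add is the observation that this one rule, checked directly, carries the entire proof.

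Sections \ref{sec2} and \ref{sec3} describe the Hamiltonian and state the results. Points (i) and (ii) are proved in Section \ref{sec4}, while (iii) and the completeness are proved in Section \ref{sec5}. Section \ref{sec6} treats the higher quantum integrals. Appendix \ref{appA}, on which nothing else depends, establishes the orthogonality anticipated in \cite[Rem.~3.3]{DEZ}.

\begin{note}
Throughout, $m$ and $n$ are positive integers and
\begin{equation}\label{domain}
\boxed{q,a_\pm,\hat a_\pm\in(-1,1),\qquad g_\pm=a_\pm+\hat a_\pm,\qquad c_\pm=a_\pm\hat a_\pm .}
\end{equation}
We write $[k]:=1+q+\cdots+q^{k-1}$, with $[0]=0$ and $0^0=1$. The space of complex functions on a set $X$ is $\mathcal{C}(X)$. The standard basis and inner product of $\mathbb{R}^n$ are $e_1,\ldots,e_n$ and $\langle\cdot,\cdot\rangle$.
\end{note}

\section{$n$-Particle Hamiltonian}\label{sec2}

The configurations of $n$ bosons on $\{0,\ldots,m\}$ form the set
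\begin{equation*}
\Lambda:=\{\lambda\in\mathbb{Z}^n\mid m\geq\lambda_1\geq\cdots\geq\lambda_n\geq 0\}.
\end{equation*}
Let $\mathrm{m}_l=\mathrm{m}_l(\lambda)$ count the parts of $\lambda$ equal to $l$. When $\mathrm{m}_l>0$ we put
\begin{equation*}
b_l(\lambda):=
\begin{cases}
[\mathrm{m}_0](1-c_-q^{\mathrm{m}_0-1})&\text{if } l=0,\\
[\mathrm{m}_l]&\text{if } 0<l<m,\\
[\mathrm{m}_m](1-c_+q^{\mathrm{m}_m-1})&\text{if } l=m.
\end{cases}
\end{equation*}
In the Fock representation of \cite{DEZ}, $(\beta_lf)(\lambda)$ is the value of $f$ at $\lambda$ with a part $l$ inserted. Likewise, $(\beta_l^*f)(\lambda)$ is $b_l(\lambda)$ times the value of $f$ at $\lambda$ with a part $l$ deleted (and zero if $\mathrm{m}_l=0$), while $[N_l]$ multiplies by $[\mathrm{m}_l]$. The Hamiltonian
\begin{equation*}
H=g_-[N_0]+g_+[N_m]+\sum_{0\leq l<m}(\beta_{l+1}^*\beta_l+\beta_l^*\beta_{l+1})
\end{equation*}
therefore acts on $f\in\mathcal{C}(\Lambda)$ by
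\begin{equation}\label{H}
(Hf)(\lambda)=\bigl(g_-[\mathrm{m}_0]+g_+[\mathrm{m}_m]\bigr)f(\lambda)
+\sum_{\substack{0\leq l,l'\leq m\\ |l-l'|=1,\ \mathrm{m}_l>0}} b_l(\lambda)\,f(\lambda^{l\to l'}),
\end{equation}
where $\lambda^{l\to l'}\in\Lambda$ results from moving one particle from $l$ to $l'$.

\section{Main result: the Bethe eigenbasis}\label{sec3}

Let $W_0$ be the group of signed permutations of the coordinates of $\mathbb{R}^n$, and let
\begin{equation*}
\mathbb{A}:=\{\xi\in\mathbb{R}^n\mid \pi>\xi_1>\cdots>\xi_n>0\}.
\end{equation*}
For $\xi\in\mathbb{A}$ and \emph{any} $\lambda\in\mathbb{Z}^n$ we set
\begin{subequations}
\begin{equation}\label{Psi}
\Psi_\xi(\lambda):=\sum_{\eta\in W_0\xi}C(\eta)\,e^{i\langle\lambda,\eta\rangle},
\end{equation}
where
\begin{equation}\label{C}
C(\eta):=\prod_{1\leq j\leq n}\gamma_-(e^{-i\eta_j})\prod_{1\leq j<k\leq n}\gamma(e^{-i(\eta_j-\eta_k)})\,\gamma(e^{-i(\eta_j+\eta_k)})
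\end{equation}
and
\begin{equation}\label{gamma}
\gamma(z):=\frac{1-qz}{1-z},\qquad \gamma_\pm(z):=\frac{(1-a_\pm z)(1-\hat a_\pm z)}{1-z^2}.
\end{equation}
\end{subequations}
All factors of $C(\eta)$ are finite and nonzero for $\eta\in W_0\mathbb{A}$. When $\lambda\in\Lambda$, the sum \eqref{Psi} is the hyperoctahedral Hall-Littlewood polynomial $P_\lambda(\xi;q;a_-,\hat a_-)$ of \cite[\S 10]{M00}.

To describe the Bethe roots, let
\begin{equation*}
v_a(t):=\int_0^t\frac{(1-a^2)\,\mathrm{d}x}{1-2a\cos x+a^2}\qquad(-1<a<1).
\end{equation*}
This primitive of the Poisson kernel is odd and strictly increasing, and it satisfies
\begin{equation}\label{v}
v_a(\pi+t)+v_a(\pi-t)=2\pi,\qquad e^{iv_a(t)}=\frac{e^{it}-a}{1-ae^{it}}.
\end{equation}
We abbreviate
\begin{equation*}
\theta(t):=2mt+v_{a_-}(t)+v_{\hat a_-}(t)+v_{a_+}(t)+v_{\hat a_+}(t),\qquad \rho_j:=n+1-j,
\end{equation*}
and attach to $\mu\in\Lambda$ the function
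\begin{align*}
V_\mu(\xi):={}&\sum_{1\leq j\leq n}\Bigl(\int_0^{\xi_j}\theta(t)\,\mathrm{d}t-2\pi(\rho_j+\mu_j)\xi_j\Bigr)\\
&+\sum_{1\leq j<k\leq n}\Bigl(\int_0^{\xi_j+\xi_k}v_q(t)\,\mathrm{d}t+\int_0^{\xi_j-\xi_k}v_q(t)\,\mathrm{d}t\Bigr).
\end{align*}
It is the sum of $m\langle\xi,\xi\rangle$, a linear function and nonnegative convex functions. Hence it attains its minimum on $\mathbb{R}^n$ at a unique point $\xi_\mu$, which lies in $\mathbb{A}$ by Proposition \ref{roots:prp} below. Finally, we put
\begin{equation*}
\psi_\mu:=\Psi_{\xi_\mu}|_\Lambda,\qquad
E_r(\xi):=\sum_{\substack{J\subset\{1,\ldots,n\}\\ |J|=r}}\ \prod_{j\in J}2\cos\xi_j\qquad(r=1,\ldots,n).
\end{equation*}

\begin{theorem}[Completeness]\label{main:thm}
For all parameters in the domain \eqref{domain}, the functions $\psi_\mu$, $\mu\in\Lambda$, form a basis of $\mathcal{C}(\Lambda)$, and $H\psi_\mu=E_1(\xi_\mu)\psi_\mu$.
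\end{theorem}

\begin{theorem}[Quantum Integrals]\label{int:thm}
There are operators $H_1=H,H_2,\ldots,H_n$ on $\mathcal{C}(\Lambda)$, with matrix elements in $\mathbb{Z}[q,g_\pm,c_\pm]$, such that throughout the domain \eqref{domain}
\begin{equation}\label{joint}
H_r\psi_\mu=E_r(\xi_\mu)\psi_\mu\qquad(\mu\in\Lambda,\ r=1,\ldots,n).
\end{equation}
When $q,a_\pm,\hat a_\pm$ are nonzero, these are the quantum integrals defined in \cite[Sec.~8]{DEZ}.
\end{theorem}

Together these statements contain Theorems 3.1 and 9.5 of \cite{DEZ}, where the completeness is obtained for nonzero parameters.

\begin{remark}\label{orth:rem}
The basis $\psi_\mu$, $\mu\in\Lambda$, is moreover orthogonal (Theorem \ref{orth:thm}). The cases listed as known in \cite[Sec.~4.2]{D23} are, in our notation: $q=0$; $c_\pm=0$ with $0<q<1$ \cite{DE17}; and $m\geq 2n$ or $m=1$ \cite{D22}. We have not found the general case in the literature.
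\end{remark}

\section{Straightening rule}\label{sec4}

In this section we introduce a space of functions on $\mathbb{Z}^n$ that embeds in $\mathcal{C}(\Lambda)$ and on which $H$ becomes the free Laplacian.

\subsection{Walls}
To each $j\in\{0,\ldots,n\}$ we assign an affine function $d_j$ on $\mathbb{R}^n$, a vector $\alpha_j$, two constants $g_j,c_j$ and a rational function $\gamma_j$:
\begin{equation*}
\begin{array}{c|ccccc}
 & d_j(x)&\alpha_j&g_j&c_j&\gamma_j\\ \hline
j=0&2(x_1-m)&-e_1&g_+&c_+&\gamma_+\\
0<j<n&x_{j+1}-x_j&e_j-e_{j+1}&q-1&-q&\gamma\\
j=n&-2x_n&e_n&g_-&c_-&\gamma_-
\end{array}
\end{equation*}
Thus $\Lambda$ consists of the lattice points at which all $d_j$ are $\leq 0$, and
\begin{equation*}
s_jx:=x+d_j(x)\alpha_j
\end{equation*}
is the orthogonal reflection in the wall $d_j=0$. For $k\in\mathbb{Z}$, let
\begin{equation*}
u_j(k):=\begin{cases}g_j&\text{if $k$ is odd},\\ -1-c_j&\text{if $k$ is even}.\end{cases}
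\end{equation*}
Since $u_j$ is constant for $0<j<n$, whereas $d_0$ and $d_n$ take even values on $\mathbb{Z}^n$, we always have
\begin{equation}\label{period}
u_j(k+d_j(\lambda))=u_j(k)\qquad(k\in\mathbb{Z},\ \lambda\in\mathbb{Z}^n).
\end{equation}

\begin{definition}
The space $\mathcal{S}$ consists of all $f\in\mathcal{C}(\mathbb{Z}^n)$ that obey the \emph{straightening rule}
\begin{equation}\label{rule}
\boxed{f(\lambda)=-c_jf(s_j\lambda)+\sum_{0<k<d_j(\lambda)}u_j(k)f(\lambda+k\alpha_j)}
\end{equation}
for every $\lambda\in\mathbb{Z}^n$ and $j\in\{0,\ldots,n\}$ with $d_j(\lambda)>0$.
\end{definition}

\begin{proposition}[Uniqueness]\label{unique:prp}
If $f\in\mathcal{S}$ vanishes on $\Lambda$, then $f=0$.
\end{proposition}

\begin{proof}
Fix $p\in\mathbb{R}^n$ with $m>p_1>\cdots>p_n>0$. If $f\neq0$, choose $\lambda$ as close to $p$ as possible subject to $f(\lambda)\neq0$. As $\lambda\notin\Lambda$, there is a $j$ with $d_j(\lambda)>0>d_j(p)$. The $j$th wall separates $\lambda$ from $p$, so $s_j\lambda$ is strictly closer to $p$ than $\lambda$ is. By convexity of the distance, the same holds for all points $\lambda+k\alpha_j$ with $0<k\leq d_j(\lambda)$. The right-hand side of Eq.~\eqref{rule} is therefore zero, a contradiction.
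\end{proof}

\subsection{Free Laplacian}

\begin{proposition}[Reduction to the Free Laplacian]\label{free:prp}
For $f\in\mathcal{S}$ and $\lambda\in\Lambda$,
\begin{equation}\label{free}
\sum_{1\leq j\leq n}\bigl(f(\lambda+e_j)+f(\lambda-e_j)\bigr)=\bigl(H(f|_\Lambda)\bigr)(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
At the neighbors of $\lambda$ outside $\Lambda$, the rule \eqref{rule} reads
\begin{subequations}
\begin{align}
f(\lambda+e_{j+1})&=qf(\lambda+e_j),\quad f(\lambda-e_j)=qf(\lambda-e_{j+1})&&\text{if }\lambda_j=\lambda_{j+1},\label{bc:a}\\
f(\lambda-e_n)&=g_-f(\lambda)-c_-f(\lambda+e_n)&&\text{if }\lambda_n=0,\label{bc:b}\\
f(\lambda+e_1)&=g_+f(\lambda)-c_+f(\lambda-e_1)&&\text{if }\lambda_1=m.\label{bc:c}
\end{align}
\end{subequations}
Let $l$ be an occupied site, and let $\lambda_h,\ldots,\lambda_k$ be the parts equal to $l$. By Eq.~\eqref{bc:a}, the terms with $h\leq j\leq k$ on the left of Eq.~\eqref{free} add up to
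\begin{equation*}
[\mathrm{m}_l]\bigl(f(\lambda+e_h)+f(\lambda-e_k)\bigr).
\end{equation*}
Here $\lambda+e_h=\lambda^{l\to l+1}$ unless $l=m$, and $\lambda-e_k=\lambda^{l\to l-1}$ unless $l=0$. In these two cases $h=1$ and $k=n$, respectively, and Eqs.~\eqref{bc:a}--\eqref{bc:c} give
\begin{align*}
f(\lambda+e_1)&=g_+f(\lambda)-c_+q^{\mathrm{m}_m-1}f(\lambda^{m\to m-1})&&(l=m),\\
f(\lambda-e_n)&=g_-f(\lambda)-c_-q^{\mathrm{m}_0-1}f(\lambda^{0\to1})&&(l=0).
\end{align*}
Summing over the occupied sites produces the right-hand side of Eq.~\eqref{H}.
\end{proof}

\section{Completeness of the Bethe Ansatz}\label{sec5}

We now exhibit $|\Lambda|$ independent elements of $\mathcal{S}$.

\subsection{Bethe roots and wave functions}
Being a critical point of $V_\mu$, the vector $\xi=\xi_\mu$ satisfies
\begin{equation}\label{bethe}
\Theta_j(\xi):=\theta(\xi_j)+\sum_{k\neq j}\bigl(v_q(\xi_j+\xi_k)+v_q(\xi_j-\xi_k)\bigr)=2\pi(\rho_j+\mu_j)
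\end{equation}
for $j=1,\ldots,n$.

\begin{proposition}[Bethe Roots]\label{roots:prp}
The points $\xi_\mu$, $\mu\in\Lambda$, are distinct and lie in $\mathbb{A}$.
\end{proposition}

\begin{proof}
They are distinct because Eq.~\eqref{bethe} recovers $\mu$ from $\xi=\xi_\mu$. With the other coordinates held fixed, $\Theta_j$ is strictly increasing in $\xi_j$. It vanishes at $\xi_j=0$, and by Eq.~\eqref{v} it equals $2\pi(m+n+1)$ at $\xi_j=\pi$. Since $1\leq\rho_j+\mu_j\leq m+n$, we get $0<\xi_j<\pi$. Furthermore, for $j<k$,
\begin{equation*}
0<\Theta_j(\xi)-\Theta_k(\xi)=G(\xi_j)-G(\xi_k)+2v_q(\xi_j-\xi_k),
\end{equation*}
where $G(t):=\theta(t)+\sum_{l\neq j,k}\bigl(v_q(t+\xi_l)+v_q(t-\xi_l)\bigr)$ is increasing. Hence $\xi_j>\xi_k$.
\end{proof}

\begin{proposition}[Straightening of Bethe Waves]\label{wave:prp}
For each $\mu\in\Lambda$, the function $\Psi_{\xi_\mu}$ belongs to $\mathcal{S}$.
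\end{proposition}

The computation is given in Subsection \ref{wave:prf}.

\subsection{Proof of Theorem \ref{main:thm}}\label{main:prf}
By Proposition \ref{roots:prp}, the orbits $W_0\xi_\mu$, $\mu\in\Lambda$, are disjoint subsets of $(-\pi,\pi)^n$. Their points $\eta$ define distinct characters $\lambda\mapsto e^{i\langle\lambda,\eta\rangle}$ of $\mathbb{Z}^n$, and distinct characters are linearly independent. Because $C(\eta)\neq0$, the functions $\Psi_{\xi_\mu}$ are linearly independent on $\mathbb{Z}^n$. They lie in $\mathcal{S}$ by Proposition \ref{wave:prp}, so their restrictions $\psi_\mu$ are independent by Proposition \ref{unique:prp}. There are $|\Lambda|$ of them, so they form a basis of $\mathcal{C}(\Lambda)$.

The free Laplacian on the left of Eq.~\eqref{free} multiplies each plane wave in $\Psi_{\xi_\mu}$ by $E_1(\xi_\mu)$. Proposition \ref{free:prp} thus gives $H\psi_\mu=E_1(\xi_\mu)\psi_\mu$. \qed

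\subsection{Proof of Proposition \ref{wave:prp}}\label{wave:prf}
Let $\xi=\xi_\mu$, and fix $\lambda$ and $j$ with $d:=d_j(\lambda)>0$. For all three kinds of wall, we have the power series expansion
\begin{equation*}
\gamma_j(z)=\frac{1-g_jz+c_jz^2}{1-z^2}=1-\sum_{k>0}u_j(k)z^k .
\end{equation*}
Multiply by $1-z^d$. By Eq.~\eqref{period} all terms of degree greater than $d$ cancel, and the coefficient of $z^d$ is $-1-u_j(0)=c_j$. This leaves the identity of rational functions
\begin{equation*}
1+c_jz^d-\sum_{0<k<d}u_j(k)z^k=\gamma_j(z)(1-z^d).
\end{equation*}
We apply it to each plane wave of $\Psi_\xi$, with $z=e^{i\langle\alpha_j,\eta\rangle}$. The difference of the two sides of Eq.~\eqref{rule} for $f=\Psi_\xi$ then becomes
\begin{equation}\label{defect}
\sum_{\eta\in W_0\xi}B_j(\eta)\bigl(e^{i\langle\lambda,\eta\rangle}-e^{i\langle s_j\lambda,\eta\rangle}\bigr),\qquad
B_j(\eta):=C(\eta)\,\gamma_j(e^{i\langle\alpha_j,\eta\rangle}).
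\end{equation}
It remains to see that this sum is zero.

Suppose that $j>0$, so that $s_j\in W_0$. The substitution $\eta\to s_j\eta$ turns the factor $\gamma_j(e^{-i\langle\alpha_j,\eta\rangle})$ of the product \eqref{C} into $\gamma_j(e^{i\langle\alpha_j,\eta\rangle})$ and permutes the other factors. It therefore leaves $B_j$ unchanged. As it interchanges the two exponentials in \eqref{defect}, the sum vanishes.

Suppose that $j=0$, and write $\eta':=(-\eta_1,\eta_2,\ldots,\eta_n)$. Then $\langle s_0\lambda,\eta\rangle=2m\eta_1+\langle\lambda,\eta'\rangle$, so the sum equals
\begin{equation}\label{defect0}
\sum_{\eta\in W_0\xi}\bigl(B_0(\eta')-e^{2im\eta_1}B_0(\eta)\bigr)e^{i\langle\lambda,\eta'\rangle}.
\end{equation}
The part of $B_0(\eta)$ that involves $\eta_1$ is the product of $2n$ factors
\begin{equation*}
\gamma_+(e^{-i\eta_1})\,\gamma_-(e^{-i\eta_1})\prod_{1<k\leq n}\gamma(e^{-i(\eta_1-\eta_k)})\,\gamma(e^{-i(\eta_1+\eta_k)}),
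\end{equation*}
and passing to $\eta'$ amounts to inverting all their arguments. By Eqs.~\eqref{gamma} and \eqref{v},
\begin{equation*}
\frac{\gamma(e^{-it})}{\gamma(e^{it})}=-e^{iv_q(t)},\qquad
\frac{\gamma_\pm(e^{-it})}{\gamma_\pm(e^{it})}=-e^{iv_{a_\pm}(t)+iv_{\hat a_\pm}(t)}.
\end{equation*}
The $2n$ signs cancel, and we find that
\begin{equation*}
e^{2im\eta_1}B_0(\eta)=e^{i\Theta_1(\eta)}B_0(\eta').
\end{equation*}
Now $\eta_1=\pm\xi_k$ for some $k$. Since $\theta$ and $v_q$ are odd, $\Theta_1(\eta)=\pm\Theta_k(\xi)$, which lies in $2\pi\mathbb{Z}$ by Eq.~\eqref{bethe}. Every term of \eqref{defect0} is thus zero. \qed

\section{Quantum integrability}\label{sec6}

This section contains the proof of Theorem \ref{int:thm}.

\subsection{Commuting operators}
By Subsection \ref{main:prf} and Proposition \ref{unique:prp}, the restriction map $R:\mathcal{S}\to\mathcal{C}(\Lambda)$ is bijective, and the functions $\Psi_{\xi_\mu}$ form a basis of $\mathcal{S}$. The constant coefficient operators
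\begin{equation*}
(D_rf)(\lambda):=\sum_{\nu\in W_0(e_1+\cdots+e_r)}f(\lambda+\nu)\qquad(r=1,\ldots,n)
\end{equation*}
satisfy $D_r\Psi_\xi=E_r(\xi)\Psi_\xi$, so they preserve $\mathcal{S}$. We may thus define
\begin{equation}\label{Hr}
H_r:=R\,D_rR^{-1}.
\end{equation}
These operators satisfy Eq.~\eqref{joint}, so they commute, and $H_1=H$ by Proposition \ref{free:prp}.

To compute $(H_rf)(\lambda)$, one writes out the sum defining $D_r$ and applies the rule \eqref{rule}, say with the least admissible $j$, until all arguments lie in $\Lambda$. This process does not depend on the parameters. It terminates because each step decreases the distance to the point $p$ in the proof of Proposition \ref{unique:prp}. The matrix elements of $H_r$ therefore belong to $\mathbb{Z}[q,g_\pm,c_\pm]$.

\subsection{Comparison with the Hecke-algebraic integrals}
Let $q,a_\pm,\hat a_\pm$ now be nonzero. We recall how the quantum integrals are defined in \cite[Secs.~5--8]{DEZ}. The Hecke parameters used there satisfy $\tau_j^2=-c_j$ and $\tau_j(\hat\tau_j-\hat\tau_j^{-1})=g_j$. In our notation, the normalized integral-reflection operators $K_j:=\tau_j^{-1}I_j$ on $\mathcal{C}(\mathbb{Z}^n)$ are thus
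\begin{equation}\label{K}
(K_jf)(\lambda)=
\begin{cases}
f(s_j\lambda)-c_j^{-1}\sum_{0\leq k<d_j(\lambda)}u_j(k)f(\lambda+k\alpha_j)&\text{if } d_j(\lambda)\geq0,\\[1ex]
f(s_j\lambda)+c_j^{-1}\sum_{d_j(\lambda)\leq k<0}u_j(k)f(\lambda+k\alpha_j)&\text{if } d_j(\lambda)<0.
\end{cases}
\end{equation}
The reflections $s_0,\ldots,s_n$ generate the group $W$ of signed permutations composed with translations from $2m\mathbb{Z}^n$. The orbit of $\lambda\in\mathbb{Z}^n$ meets $\Lambda$ in a single point $\lambda_+$. If $s_{j_1}\cdots s_{j_\ell}$ is a shortest word carrying $\lambda$ to $\lambda_+$, the propagation operator is given by
\begin{equation*}
(\mathcal{J}f)(\lambda):=(K_{j_1}\cdots K_{j_\ell}f)(\lambda_+).
\end{equation*}
Let $\Pi$ restrict $W$-invariant functions to $\Lambda$, so that $(\Pi^{-1}f)(\lambda)=f(\lambda_+)$. The integrals of \cite{DEZ} are the operators $\Pi L_r\Pi^{-1}$, where $L_r$ is the conjugate of $D_r$ by $\mathcal{J}$. Of this last definition we use only the relation
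\begin{equation}\label{L}
L_r\mathcal{J}=\mathcal{J}D_r .
\end{equation}
The next proposition completes the proof of Theorem \ref{int:thm}.

\begin{proposition}[Identification]\label{id:prp}
Any operator $L_r$ satisfying Eq.~\eqref{L} maps $W$-invariant functions to $W$-invariant functions, and $\Pi L_r\Pi^{-1}$ equals the operator $H_r$ of Eq.~\eqref{Hr}.
\end{proposition}

\begin{proof}
We first check that $K_jf=f$ for $f\in\mathcal{S}$. At points with $d_j(\lambda)=0$ this is clear. If $d_j(\lambda)>0$, the rule \eqref{rule} and $u_j(0)=-1-c_j$ show that the sum in Eq.~\eqref{K} equals $c_j\bigl(f(s_j\lambda)-f(\lambda)\bigr)$. If $d_j(\lambda)<0$, then by Eq.~\eqref{period} the sum coincides with the one for the point $s_j\lambda$, so it equals $c_j\bigl(f(\lambda)-f(s_j\lambda)\bigr)$. In both cases $(K_jf)(\lambda)=f(\lambda)$.

It follows that $(\mathcal{J}f)(\lambda)=f(\lambda_+)$ for $f\in\mathcal{S}$, that is, $\mathcal{J}R^{-1}=\Pi^{-1}$. Hence
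\begin{equation*}
L_r\Pi^{-1}=L_r\mathcal{J}R^{-1}=\mathcal{J}D_rR^{-1}=\mathcal{J}R^{-1}H_r=\Pi^{-1}H_r.\qedhere
\end{equation*}
\end{proof}

\appendix

\section{Orthogonality of the Bethe eigenbasis}\label{appA}

The Fock space inner product on $\mathcal{C}(\Lambda)$ is $(f,h):=\sum_{\lambda\in\Lambda}f(\lambda)\overline{h(\lambda)}\Delta(\lambda)$, with positive weights
\begin{equation*}
\Delta(\lambda):=\Bigl((c_-;q)_{\mathrm{m}_0}\,(c_+;q)_{\mathrm{m}_m}\prod_{0\leq l\leq m}[\mathrm{m}_l]!\Bigr)^{-1}.
\end{equation*}
Here $(c;q)_k:=\prod_{0\leq j<k}(1-cq^j)$ and $[k]!:=[1][2]\cdots[k]$. For $\kappa=\lambda^{l\to l'}$ one has $b_l(\lambda)\Delta(\lambda)=b_{l'}(\kappa)\Delta(\kappa)$, since both sides give the weight of the $n-1$ particles that do not move. So $H$ is self-adjoint.

\begin{theorem}[Orthogonality]\label{orth:thm}
Throughout the domain \eqref{domain}, one has $(\psi_\mu,\psi_\nu)=0$ for distinct $\mu,\nu\in\Lambda$. In particular, $H_1,\ldots,H_n$ are all self-adjoint.
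\end{theorem}

\begin{proof}
The Hessian of $V_\mu$ is at least $2m$ times the identity. By the implicit function theorem, $\xi_\mu$ is real-analytic in $(q,a_\pm,\hat a_\pm)\in(-1,1)^5$. Hence $\varepsilon:=E_1(\xi_\mu)-E_1(\xi_\nu)$ is real-analytic on this cube, and $(\psi_\mu,\psi_\nu)$ is continuous there. Self-adjointness gives $\varepsilon\cdot(\psi_\mu,\psi_\nu)=0$. A nonzero analytic function is nonzero on a dense set, so it suffices to show that $\varepsilon\equiv0$ forces $\mu=\nu$.

Take $q=a_+=\hat a_+=0$ and put $M:=m+n$. Since $v_0(t)=t$, the equations \eqref{bethe} decouple. The $j$th coordinate of $\xi_\mu$ is $t_{\rho_j+\mu_j}$, where $t_k$ solves
\begin{equation*}
2Mt+v_{a_-}(t)+v_{\hat a_-}(t)=2\pi k\qquad(k=1,\ldots,M).
\end{equation*}
The numbers $0<t_1<\cdots<t_M<\pi$ are also the Bethe roots for one particle on $\{0,\ldots,M-1\}$. By Theorem \ref{main:thm}, the numbers $x_k:=2\cos t_k$ are the eigenvalues of that one-particle Hamiltonian, in decreasing order. By Eq.~\eqref{H}, this Hamiltonian is similar to the symmetric tridiagonal matrix $A(g,b)$ with diagonal $(g,0,\ldots,0)$ and off-diagonal $(b,1,\ldots,1)$, where $g=g_-$ and $b=\sqrt{1-c_-}$. Thus $\varepsilon\equiv0$ implies that
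\begin{equation}\label{sums}
\sum_{1\leq j\leq n}x_{\rho_j+\mu_j}(g,b)=\sum_{1\leq j\leq n}x_{\rho_j+\nu_j}(g,b)
\end{equation}
on a nonempty open set of pairs $(g,b)$.

A real symmetric tridiagonal matrix with nonzero off-diagonal entries has simple spectrum. The ordered eigenvalues $x_k(g,b)$ of $A(g,b)$ are therefore real-analytic on the entire half-plane $b>0$, and they are continuous up to $b=0$. So Eq.~\eqref{sums} holds at $b=0$ for all $g\in\mathbb{R}$.

The spectrum of $A(g,0)$ consists of $g$ and the eigenvalues $y_1>\cdots>y_{M-1}$ of the lower block, which do not depend on $g$. Put $y_0:=+\infty$ and $y_M:=-\infty$. On the interval $y_k<g<y_{k-1}$ we have $x_k(g,0)=g$, while the other eigenvalues are constant. Differentiating Eq.~\eqref{sums} on this interval shows that $k$ occurs in the sequence $(\rho_j+\mu_j)_j$ if and only if it occurs in $(\rho_j+\nu_j)_j$. This holds for $k=1,\ldots,M$, and both sequences are strictly decreasing. Hence $\mu=\nu$.

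The last assertion follows because the eigenvalues in Eq.~\eqref{joint} are real.
\end{proof}

\end{document}
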